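\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\Per{\mathcal{P}}
\newcommand\Sch{\mathcal{S}}
\newcommand\Eis{\mathcal{E}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ma{\mathsf{a}}
\newcommand\mn{\mathsf{n}}
\newcommand\bj{\mathbf{j}}
\newcommand\bw{\mathbf{w}}
\newcommand\tchi{\tilde\chi}
\newcommand\teta{\tilde\eta}
\newcommand\stwomatr[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
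\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Manin relations between Eisenstein series]{Manin relations between products of Eisenstein series over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khuri-Makdisi and Raji proved that a three-term sum of products of two Eisenstein series, depending on two torsion points and a complex parameter, is orthogonal to all holomorphic cusp forms. We determine all identities of this kind, for every number field, every cuspidal representation of $GL(2)$, and all weights and complex parameters of the Eisenstein series. Over $\Q$, their identity has a companion of the opposite parity, and the two generate all others up to local relations. Over imaginary quadratic fields we find three-term identities in every cohomological weight. For Maass forms, and for all cusp forms over any other number field, only local relations exist.
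\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

Let $\lambda\in\Q^2$ and $\ell\geq0$, and consider the Eisenstein series
\begin{equation}
\label{classical}
E^*_{\ell,\lambda}(z,s)=\Gamma(s/2+\ell)\sum_{(0,0)\neq(a,b)\in\lambda+\Z^2}(az+b)^{-\ell}|az+b|^{-s}(\Imag z)^{s/2}.
\end{equation}
Borisov and Gunnells~\cite{BG01,BG03} discovered that, modulo Eisenstein series, products of two holomorphic Eisenstein series obey the Manin relations for modular symbols; see also~\cite{Pasol}. Khuri-Makdisi and Raji~\cite{KMR} explained this through periods of cusp forms, and found that it persists for all $s$. To state their result, fix $k=w+2\geq2$, and for $d\in\{0,1\}$ put
\begin{equation}
\label{Ld}
L^d_{\lambda,\mu,a,b}=\sum_{j=0}^w\binom wj a^{w-j}b^j\,E^*_{w-j+1+d,\lambda}(z,s-d)\,E^*_{j+1-d,\mu}(z,s+d).
\end{equation}
Theorem~2.8 of~\cite{KMR} says that for $d=0$ the sum
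\begin{equation}
\label{threeterm}
L^d_{\lambda,\mu,a,b}+L^d_{\mu,\nu,b,c}+L^d_{\nu,\lambda,c,a}
\qquad(\nu=-\lambda-\mu,\quad c=-a-b)
\end{equation}
is orthogonal to all holomorphic cusp forms of weight $k$.

Much more is now known about the holomorphic case. Exact forms of the identity are proved in~\cite{BZ,Brunault}, and cocycles and theta lifts that account for it are constructed in~\cite{BCGbook,Branchereau}. In level one, Hirose, Sato and Tasaka~\cite{HST} list all linear relations between products of two holomorphic Eisenstein series. There are also Eisenstein cocycles over imaginary quadratic fields~\cite{BCG}; their values are products of Kronecker series of CM lattices, rather than products of Eisenstein series on Bianchi groups.

In this article, we find all identities of the shape~\eqref{threeterm}. Let $F$ be any number field and $\Pi$ any cuspidal automorphic representation of $GL(2)$ over $F$. Consider finite sums of products
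\begin{equation}
\label{shape}
E_{a\lambda+b\mu+\kappa}\cdot E'_{c\lambda+d\mu+\kappa'},\qquad ad-bc\neq0,
\end{equation}
where $a,b,c,d$ are integers of $F$ and $\kappa,\kappa'\in F^2$. The Eisenstein series $E,E'$ have arbitrary weights and complex parameters, and all these data may change from term to term. We call such a sum a relation for $\Pi$ if it is orthogonal to $\Pi$ for all $\lambda,\mu\in F^2$. The two linear forms in~\eqref{shape} vanish at two points of $\mathbf P^1(F)$, which form the \emph{edge} of the term. Relations involving only one edge reduce to the vanishing of archimedean integrals; the Leibniz rule for the Maass raising operator is an example. The three edges in~\eqref{threeterm} form a triangle.

Our main result, Theorem~\ref{main}, is the following dichotomy. If $F$ is $\Q$ or imaginary quadratic, and $\Pi$ is cohomological up to twist, then triangles carry nontrivial relations, and these generate all relations modulo those on one edge. In every other case, each relation is a sum of relations on one edge. This second case includes Maass forms, forms of weight one, and Hilbert modular forms.

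Section~\ref{section5} makes this explicit. By Theorem~\ref{overQ}, a sum of products of the series~\eqref{classical}, formed with unimodular substitutions, that is always orthogonal to \emph{one} nonzero holomorphic cusp form of weight $k$ is a consequence of the Leibniz rule and of~\eqref{threeterm} for $d=0$ and $d=1$. Both values of $d$ are needed. Theorem~\ref{bianchi} gives the counterpart of~\eqref{threeterm} over every imaginary quadratic field, for all $w$ and $s$.

The proof has two parts. In Section~\ref{section2}, we unfold both Eisenstein series at once, as in~\cite{KMR}, and recognize a Hecke period composed with a Godement--Jacquet integral. It follows that relations between Eisenstein series are \emph{equivalent} to relations between periods. In Section~\ref{section3}, we determine all relations between these periods, critical or not. If $F$ has infinitely many units, we isolate an edge by test vectors at two primes. Otherwise we use an asymptotic expansion at the cusps, similar to those that occur for period functions and in reciprocity laws for additive twists~\cite{LZ,Nordentoft}.

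\subsection*{Notation}
Write $\OO$ for the integers of $F$, $\A=F_\infty\times\A_f$ for the adeles, and $C=F^\times\backslash\A^\times$. We use $\|\cdot\|$ for normalized absolute values, so that $\|y\|=y\bar y$ on $\C$, and $|\cdot|$ for Euclidean norms. Let $\psi$ be the character of $\A/F$ with $\psi_\infty(x)=e^{2\pi i\tr x}$. Put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, $G=GL(2)$, and
\[
\ma(y)=\stwomatr y001,\qquad \mn(x)=\stwomatr1x01,\qquad
\sigma=\stwomatr0{-1}10,\qquad\tau=\stwomatr01{-1}{-1}.
\]

Characters need not be unitary. For a character $\chi$ of $F_\infty^\times$, let $H(\chi)$ be the set of Hecke characters $\tchi$ with archimedean component $\chi$. We only consider $\chi$ for which $H(\chi)\neq\emptyset$. Such a $\chi$ has finite order on $\OO^\times$, and there is no restriction if $\OO^\times$ is finite. For a finite set $S$ of primes, let $I_S$ be the monoid of integral finite ideles with component $1$ at $S$. By weak approximation and Dedekind's lemma, \emph{distinct Hecke characters are linearly independent on $I_S$}.

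We fix $\Pi=\Pi_\infty\otimes\Pi_f$, with unitary central character $\omega$. Vectors $u\in\Pi_\infty$, and vectors in the contragredient $\Pi_\infty^\vee$, are finite under the standard maximal compact subgroup $K$. We regard $u\otimes v$ as a cusp form, and let $G(F)$ act on $v\in\Pi_f$ through $G(\A_f)$. Global $L$-functions include their gamma factors. We write $\chi^*=\chi^{-1}\omega_\infty^{-1}$.

We use the following facts from~\cite{JL,GJ}. Let $W_u$ be the Whittaker function of $u$, and let $\Psi$ be a polynomial times the standard Gaussian on $M_2(F_\infty)$. Put
\begin{align*}
\zeta_\chi(u)&=L(\tfrac12,\Pi_\infty\otimes\chi)^{-1}\int_{F_\infty^\times}W_u(\ma(y))\chi(y)\,d^\times y,\\
Z_\eta(\Psi)&=L(-\tfrac12,\Pi_\infty\otimes\eta)^{-1}\int_{G(F_\infty)}\Psi(x)\eta(\det x)\Pi_\infty(x)\,dx.
\end{align*}
These continue holomorphically to all characters, and neither $\zeta_\chi$ nor $Z_\eta$ is ever the zero map. By irreducibility, $Z_\eta$ maps onto $\Pi_\infty\otimes\Pi_\infty^\vee$. The local functional equation reads $\zeta_{\chi^*}(u)=\epsilon_\chi\zeta_\chi(\sigma u)$, with $\epsilon_\chi\neq0$. The same holds at each prime, and taking tensor products gives $\zeta_{\tchi}$ and $Z_{\teta}(\Phi)$ on $\Pi_f$, for $\Phi$ in the Schwartz space $\Sch$ of $M_2(\A_f)$. For $\phi=u\otimes v$, and $\teta$ of large real part, we have
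\begin{gather}
\label{hecke}
\int_C\phi(\ma(y))\tchi(y)\,d^\times y=L(\tfrac12,\Pi\otimes\tchi)\,\zeta_\chi(u)\,\zeta_{\tchi}(v),\\
\label{gj}
\int_{G(\A)}(\Psi\otimes\Phi)(x)\teta(\det x)\Pi(x)\phi\,dx
=L(-\tfrac12,\Pi\otimes\teta)\,Z_\eta(\Psi)u\otimes Z_{\teta}(\Phi)v.
\end{gather}
The Kirillov model of $\Pi_\fp$ contains $C_c^\infty(F_\fp^\times)$, and $\mn(x)$ acts on it by multiplication by $\psi_\fp(xy)$.

Finally, we need Rohrlich's theorem~\cite{Rohrlich} (see also~\cite{FH}): for any cuspidal representation of $G(\A)$ and any $s_0\in\C$, there is a finite order Hecke character, trivial at infinity and unramified at a prescribed finite set of primes, for which the twisted $L$-function is nonzero at $s_0$.

\begin{lemma}
\label{nonvanishing}
Given $\chi$, $s_0$ and $S$, there exists $\tchi\in H(\chi)$ such that $L(s_0,\Pi\otimes\tchi)\neq0$, and such that $\Pi\otimes\tchi$ and its contragredient have local $L$-factor $1$ at each $\fp\in S$.
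\end{lemma}
\begin{proof}
Multiply an element of $H(\chi)$ by the composite of the norm with an even Dirichlet character that is highly ramified below $S$. This makes the local factors trivial. Then apply Rohrlich's theorem.
\end{proof}

\section{Main computation}
\label{section2}

We first introduce the periods. Define linear forms on $\Pi_f$ by
\[
\Lambda_{\tchi}=L(\tfrac12,\Pi\otimes\tchi)\,\zeta_{\tchi},\qquad
\Lambda_\chi=\sum_{\tchi\in H(\chi)}\Lambda_{\tchi}.
\]
Since $\Lambda_{\tchi}\circ\ma(t)=\tchi(t)^{-1}\Lambda_{\tchi}$ for $t\in\A_f^\times$, the sum is finite on each vector. The same formula, with Lemma~\ref{nonvanishing} and independence of characters, shows that $\Lambda_\chi\neq0$. For $\delta\in F^\times$ we have
\begin{equation}
\label{equivariance}
\Lambda_\chi\circ\ma(\delta)=\chi(\delta)\Lambda_\chi,\qquad
\Lambda_\chi\circ\stwomatr\delta00\delta=\omega_\infty(\delta)^{-1}\Lambda_\chi,\qquad
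\Lambda_\chi\circ\sigma=\epsilon_\chi\Lambda_{\chi^*}.
\end{equation}
The last identity follows from~\eqref{hecke} and $\phi(\ma(y)\sigma)=\omega(y)\phi(\ma(y^{-1}))$.

\begin{definition}
An \emph{edge} is a set of two points of $\mathbf P^1(F)$. For $\gamma\in G(F)$ and $e=\{\gamma^{-1}0,\gamma^{-1}\infty\}$, let $\Per_e\subset\Hom(\Pi_f,\C)$ be the span of the $\Lambda_\chi\circ\gamma$ as $\chi$ varies. By~\eqref{equivariance}, this space depends only on $e$. For fixed $\gamma$ the $\Lambda_\chi\circ\gamma$ form a basis, because the $\Lambda_\chi$ are eigenvectors for distinct characters of $F^\times$. Let
\[
\Per=\bigoplus_e\Per_e,\qquad\Sigma:\Per\to\Hom(\Pi_f,\C)
\]
be the formal direct sum and the summation map.
\end{definition}

Next, let $\varphi$ be a Schwartz function on row vectors in $\A^2$, with $\varphi_\infty$ a polynomial times the Gaussian. For $g\in SL(2,\A)$, put
\begin{equation}
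\label{eisenstein}
E(g;\varphi,\chi)=\sum_{\tchi\in H(\chi)}\int_C\sum_{0\neq x\in F^2}\varphi(txg)\tchi(t)\,d^\times t.
\end{equation}
Only finitely many $\tchi$ contribute. If $g\in SL(2,F_\infty)$ and $\varphi_f$ is the characteristic function of $\lambda+\hat\OO^2$, then Fourier inversion shows that~\eqref{eisenstein} is a fixed multiple of the classical series
\begin{equation}
\label{unadelic}
\frac1{[\OO^\times:U]}\sum_{0\neq x\in(\lambda+\OO^2)/U}h(xg),\qquad
h(x)=\int_{F_\infty^\times}\varphi_\infty(tx)\chi(t)\,d^\times t,
\end{equation}
where $U$ is a sufficiently small subgroup of finite index in $\OO^\times$. The series continues meromorphically in $\chi$, with at most simple poles whose residues are constant in $g$. At a pole we take the constant term of the Laurent expansion. The discarded terms never contribute to the pairings below, since constants and Eisenstein series are orthogonal to cusp forms.

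We extend the product $E(\,\cdot\,;\varphi_1,\chi_1)E(\,\cdot\,;\varphi_2,\chi_2)$ linearly in $\varphi_1\otimes\varphi_2$, viewed as a function of the two rows of a matrix, and call the result $\Eis(\Psi\otimes\Phi,\chi_1,\chi_2)$. Orthogonality refers to the bilinear pairing
\[
\langle\phi,\Eis\rangle=\int_{SL(2,F)\backslash SL(2,\A)}\phi(g)\Eis(g)\,dg.
\]
By strong approximation, this is a positive multiple of the integral over $\Gamma\backslash SL(2,F_\infty)$, for any small enough congruence subgroup $\Gamma$.

\begin{definition}
\label{expression}
For $\lambda,\mu\in F^2$, let $\Phi_{\lambda,\mu}$ be the characteristic function of $\binom\lambda\mu+M_2(\hat\OO)$. These span the space $\Sch_0$ of $M_2(\hat\OO)$-periodic functions in $\Sch$. Write $(\gamma\Phi)(M)=\Phi(\gamma^{-1}M)$ and $(T_x\Phi)(M)=\Phi(M-x)$. An \emph{expression} is a finite sum
\begin{equation}
\label{R}
R(\Phi)=\sum_i\Eis(\Psi_i\otimes\gamma_iT_{x_i}\Phi,\chi_{1,i},\chi_{2,i}),
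\qquad\gamma_i\in G(F),\ x_i\in M_2(F),
\end{equation}
regarded as a function of $\Phi\in\Sch_0$. It is \emph{linear} if all $x_i=0$. It is a \emph{relation} for $\Pi$ if $R(\Phi_{\lambda,\mu})$ is orthogonal to $\Pi$ for all $\lambda,\mu$. The edge of the $i$th term is $\{\gamma_i^{-1}0,\gamma_i^{-1}\infty\}$, and $R_e$ denotes the sum of the terms with edge $e$.
\end{definition}

For $\gamma\in GL(2,\OO)$, the operator $\gamma$ simply replaces $\binom\lambda\mu$ by $\gamma\binom\lambda\mu$. For a general integral $\gamma=\stwomatr abcd$, the product~\eqref{shape} is obtained by summing $\gamma T_x\Phi_{\lambda,\mu}$ over the finitely many $x\in M_2(F/\OO)$ with $\gamma x\equiv\binom\kappa{\kappa'}$. So the definition covers all the sums in the introduction.

\begin{proposition}
\label{unfolding}
Up to a positive constant depending only on the measures, $\langle u\otimes v,\Eis(\Psi\otimes\Phi,\chi_1,\chi_2)\rangle$ is equal to the finite sum
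\begin{equation}
\label{unfolded}
\sum_{\eta^2=\chi_1\chi_2\omega_\infty^{-1}}\ \sum_{\teta\in H(\eta)}
L(-\tfrac12,\Pi\otimes\teta)\;\zeta_{\eta/\chi_1}\bigl(Z_\eta(\Psi)u\bigr)\;\Lambda_{\eta/\chi_1}\bigl(Z_{\teta}(\Phi)v\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The sum is finite because $Z_{\teta}(\Phi)v=0$ unless $\teta$ is trivial on $\det K'$, where $K'$ is a compact open subgroup fixing $v$ and fixing $\Phi$ on the right. By analytic continuation, we may assume that $\chi_1,\chi_2$ have large real part. Everything then converges absolutely, since $\phi=u\otimes v$ is rapidly decreasing.

Write $\Xi=\Psi\otimes\Phi$, and fix $\tchi_1\in H(\chi_1)$, $\tchi_2\in H(\chi_2)$. The corresponding part of $\Eis$ is
\[
\int_{C\times C}\sum_M\Xi(\diag(t_1,t_2)Mg)\,\tchi_1(t_1)\tchi_2(t_2)\,d^\times t_1\,d^\times t_2,
\]
where $M\in M_2(F)$ has nonzero rows. The stabilizer in $SL(2)$ of a singular $M$ is the unipotent radical of a Borel subgroup, so its orbit contributes zero by cuspidality. The other orbits are free, and are represented by the $\ma(\delta)$ with $\delta\in F^\times$. Put $\diag(t_1,t_2)=t\,\ma(y)^{-1}$ and
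\[
D_y(r)=\sum_{\delta\in F^\times}\int_{SL(2,\A)}\Xi(\ma(\delta r)g)\,\phi(\ma(y)\ma(\delta r)g)\,dg.
\]
Unfolding these orbits gives
\[
\int_C\tchi_1(y)^{-1}\int_CD_y(t^2/y)\,(\tchi_1\tchi_2\omega^{-1})(t)\,d^\times t\,d^\times y.
\]
Squaring on $C$ has compact kernel and closed cocompact image. By Fourier inversion on $C/C^2$, the inner integral is a constant times
\[
\sum_{\teta^2=\tchi_1\tchi_2\omega^{-1}}\teta(y)\int_{G(\A)}\Xi(x)\teta(\det x)\phi(\ma(y)x)\,dx.
\]
Now apply~\eqref{gj}, and then~\eqref{hecke} with $\tchi=\teta/\tchi_1$. Summing over $(\tchi_1,\tchi_2,\teta)$ is the same as summing over $(\teta,\tchi)$, which gives~\eqref{unfolded}.
\end{proof}

For a linear expression~\eqref{R}, we accordingly define its \emph{symbol} at $\eta$ by
\[
\sym_\eta(R)=\sum_{i:\ \chi_{1,i}\chi_{2,i}=\eta^2\omega_\infty}
\eta(\det\gamma_i)^{-1}\bigl(\zeta_{\eta/\chi_{1,i}}\circ Z_\eta(\Psi_i)\bigr)\otimes\bigl(\Lambda_{\eta/\chi_{1,i}}\circ\gamma_i\bigr).
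\]
It lies in $\Pi_\infty^\vee\otimes\Per$, and vanishes for all but finitely many $\eta$. To deal with the translations $T_x$ later, we prove the next result in a slightly stronger form. For $N\geq1$ and a character $\rho$ of $N^{-1}M_2(\OO)/M_2(\OO)$, let $\Sch_\rho\subset\Sch_0$ be the subspace on which each $T_x$ in this group acts by $\rho(x)$.

\begin{proposition}
\label{criterion}
Let $R$ be a linear expression, and fix any $N$ and $\rho$. The following are equivalent:
\begin{enumerate}
\item $R$ is a relation for $\Pi$;
\item $R(\Phi)$ is orthogonal to $\Pi$ for all $\Phi\in\Sch_\rho$;
\item $\sym_\eta(R)\in\Pi_\infty^\vee\otimes\ker\Sigma$ for all $\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B_\eta$ be the linear form on $\Pi$ obtained by applying $1\otimes\Sigma$ to $\sym_\eta(R)$. Since $Z_{\teta}(\gamma\Phi)=\eta(\det\gamma)^{-1}\gamma Z_{\teta}(\Phi)$, Proposition~\ref{unfolding} shows that $\langle u\otimes v,R(\Phi)\rangle$ is a positive multiple of
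\begin{equation}
\label{pairing}
\sum_\eta\sum_{\teta\in H(\eta)}L(-\tfrac12,\Pi\otimes\teta)\,B_\eta\bigl(u\otimes Z_{\teta}(\Phi)v\bigr).
\end{equation}
Thus (3) implies (1), which implies (2).

Assume (2), and let $S$ be the set of primes dividing $N$. For $t\in I_S$, replace $\Phi(M)$ by $\Phi(M\ma(t))$ and $v$ by $\ma(t)v$. This preserves $\Sch_\rho$ and multiplies $Z_{\teta}(\Phi)v$ by $\teta(t)^{-1}$. Hence each term of~\eqref{pairing} vanishes for $\Phi\in\Sch_\rho$. Given $\eta$, choose $\teta$ by Lemma~\ref{nonvanishing}, with $s_0=-1/2$. It remains to show that the vectors $Z_{\teta}(\Phi)v$, with $\Phi\in\Sch_\rho$ and $v\in\Pi_f$, span $\Pi_f$.

This can be checked one prime at a time, since at almost all primes the characteristic function of $M_2(\OO_\fp)$ fixes the spherical vector. At $\fp\notin S$, any Schwartz function becomes periodic after a dilation, which multiplies $Z_{\teta_\fp}$ by a nonzero scalar. The span is thus a nonzero subrepresentation of $\Pi_\fp$. At $\fp\in S$, the condition on $\Phi_\fp$ says that its Fourier transform $\hat\Phi_\fp$ is supported in a certain nonempty compact open set. The $L$-factors are trivial, so the local functional equation of~\cite{GJ} says that $Z_{\teta_\fp}(\Phi_\fp)$ is a nonzero multiple of
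\[
\int_{G(F_\fp)}\hat\Phi_\fp(x)\,\|\det x\|^2\,\teta_\fp(\det x)^{-1}\,\Pi_\fp(x)^{-1}\,dx.
\]
Take for $\hat\Phi_\fp$ the characteristic function of $x_0K'$, where $x_0$ is an invertible element of that set and $K'$ is an arbitrarily small compact open subgroup. The image of this operator is $\Pi_\fp^{K'}$, which completes the proof.
\end{proof}

\section{Relations between periods}
\label{section3}

Our goal in this section is to compute $\ker\Sigma$. The group $G(F)$ acts on $\Per$ by composition and preserves $\ker\Sigma$, so we may move the edges of a given element by any element of $G(F)$.

\begin{proposition}
\label{units}
If $\OO^\times$ is infinite, then $\Sigma$ is injective.
\end{proposition}
\begin{proof}
Suppose that $\sum_e\ell_e=0$ on $\Pi_f$, where $\ell_e\in\Per_e$, and that $\ell_{e_0}=\sum b_\chi\Lambda_\chi\neq0$ for $e_0=\{0,\infty\}$. Choose primes $\fp,\fq$ with $F_\fp=\Q_p$, $F_\fq=\Q_q$ and $p\neq q$. Apply Lemma~\ref{nonvanishing} with $S=\{\fp,\fq\}$ and $s_0=1/2$ to some $\chi$ with $b_\chi\neq0$.

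Let $v_\fp,v_\fq$ be the characteristic functions of small neighborhoods of $1$ in the Kirillov models. Then some $\mn(x_0)$ multiplies $v_\fp$ by a scalar different from $1$, and likewise for $v_\fq$. As the local $L$-factors are trivial, we can choose $v'$ away from $S$ so that $v=v_\fp\otimes\sigma v_\fq\otimes v'$ satisfies $\Lambda_{\tchi}(v)\neq0$. Replacing $v'$ by $\ma(t)^{-1}v'$ for a suitable $t\in I_S$, we may assume that $\ell_{e_0}(v)\neq0$. Put
\[
v_n=\ma(p^n)v_\fp\otimes\ma(q^{-n})\sigma v_\fq\otimes v'.
\]
The sequence $\ell_{e_0}(v_n)$ is a finite sum of geometric sequences with nonzero ratios, and is nonzero at $n=0$. It is therefore nonzero for infinitely many $n>0$. We obtain a contradiction by showing that $\ell_e(v_n)=0$ for $e\neq e_0$ and $n$ large.

Write $e=\{\gamma^{-1}0,\gamma^{-1}\infty\}$ and $B=\gamma^{-1}\diag(1,0)\gamma$. Let $\varepsilon$ be a sufficiently divisible power of a unit of infinite order. Then $\gamma^{-1}\ma(\varepsilon)\gamma=1+(\varepsilon-1)B$ fixes $v'$, it fixes $\ell_e$ by~\eqref{equivariance}, and $\varepsilon\equiv1\bmod\fp\fq$. Since $p\neq q$, the closure of $\varepsilon^\Z$ in $(1+p\Z_p)\times(1+q\Z_q)$ is the product of its two projections, and so it is open. Hence $\ell_e(\,\cdot\otimes v')$ is invariant under $1+xB$ acting at $\fp$ alone, for all small $x\in\Q_p$, and similarly at $\fq$.

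If $0\notin e$, then the upper right entry $B_{12}$ is nonzero. For $x=p^nx_0/B_{12}$, the matrix $\ma(p^n)^{-1}(1+xB)\ma(p^n)$ tends to $\mn(x_0)$ as $n\to\infty$. So for large $n$, the element $1+xB$ multiplies $v_n$ by a scalar different from $1$, and $\ell_e(v_n)=0$. Otherwise $\infty\notin e$. The same argument then applies at $\fq$ to $\sigma^{-1}B\sigma$, because $\ma(q^{-n})\sigma=q^{-n}\sigma\ma(q^n)$.
\end{proof}

For the rest of this section $F$ is $\Q$ or imaginary quadratic, so that $F_\infty$ is $\R$ or $\C$. By~\eqref{hecke} and Fourier inversion on the compact group $C/F_\infty^\times$, a suitable Haar measure satisfies
\begin{equation}
\label{mellin}
\int_{F_\infty^\times}(u\otimes v)(\ma(y))\chi(y)\,d^\times y=\zeta_\chi(u)\Lambda_\chi(v).
\end{equation}

\begin{lemma}
\label{star}
The map $\Sigma$ is injective on $\bigoplus_{\alpha\in F}\Per_{\{\alpha,\infty\}}$.
\end{lemma}
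\begin{proof}
Suppose that $\sum b_{\alpha,\chi}\Lambda_\chi\circ\mn(-\alpha)=0$. Fix $\chi$ and a prime $\fp$, and choose $\tchi$ by Lemma~\ref{nonvanishing} with $S=\{\fp\}$ and $s_0=1/2$. Given $y_0\in F_\fp^\times$, let $v_\fp$ be the characteristic function of a small neighborhood of $y_0$, and choose $v=v_\fp\otimes v'$ with $\Lambda_{\tchi}(v)\neq0$. Replace $v'$ by $\ma(t_0)^{-1}v'$, with $t_0\in I_S$ sufficiently divisible. Then each $\mn(-\alpha)$ in our sum acts on $\ma(t)^{-1}v$ by the scalar $\psi_\fp(-\alpha y_0)$, for every $t\in I_S$. Evaluating on these vectors and using independence of characters on $I_S$, we get $\sum_\alpha b_{\alpha,\chi}\psi_\fp(-\alpha y_0)=0$. Since $y_0$ is arbitrary, all $b_{\alpha,\chi}$ vanish.
\end{proof}

To treat $\R$ and $\C$ together, we use multi-indices $\bj\geq0$. In the real case, $\bj=j$. In the complex case, $\bj=(j,j')$, $y^\bj=y^j\bar y^{j'}$, $\bj!=j!\,j'!$ and $|\bj|=j+j'$. We also write $y^\bj$ for the corresponding character of $F_\infty^\times$. A local factor $L(s,\xi)$ has a pole at $s=0$ exactly when $\xi=y^{-\bj}$ for some $\bj\geq0$.

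Let $o(\chi)$ be the order of the pole of $L(s,\Pi_\infty\otimes\chi)$ at $s=1/2$. Then $o(\chi)\leq o(\chi y^{-\bj})$. Whenever $o(\chi)\leq o(\theta)$, put
\[
Q(\chi,\theta)=\lim_{s\to1/2}\frac{L(s,\Pi_\infty\otimes\chi)}{L(s,\Pi_\infty\otimes\theta)}.
\]
This is nonzero exactly when $o(\chi)=o(\theta)$.

Now let $(\ell_e)\in\ker\Sigma$, and assume that none of its edges contains $\infty$. For distinct $\alpha,\beta\in F$, put
\[
g_\alpha=\mn(\alpha)\sigma,\qquad c_{\alpha\beta}=(\alpha-\beta)^{-1},\qquad g_{\alpha\beta}=g_\alpha\mn(c_{\alpha\beta}).
\]
Then $g_{\alpha\beta}$ sends $\infty$ to $\alpha$ and $0$ to $\beta$, so we can write
\[
\ell_{\{\alpha,\beta\}}=\sum_\chi b_{\alpha,\beta,\chi}\,\Lambda_\chi\circ g_{\alpha\beta}^{-1}.
\]
By~\eqref{equivariance}, $b_{\alpha,\beta,\chi}\neq0$ if and only if $b_{\beta,\alpha,\chi^*}\neq0$. The next result gives a condition at each vertex separately.

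\begin{proposition}
\label{vertex}
For every $\alpha$ and every character $\theta$, the sum
\begin{equation}
\label{A}
A_{\alpha,\theta}=\sum_\beta\sum_{\bj\geq0}b_{\alpha,\beta,\theta y^\bj}\,Q(\theta y^\bj,\theta)\,\frac{(2\pi i)^{|\bj|}c_{\alpha\beta}^\bj}{\bj!}
\end{equation}
is zero.
\end{proposition}
\begin{proof}
Fix $v\in\Pi_f$. Let $r\to\infty$ through the positive integers congruent to $1$ modulo an integer so divisible that $\mn((r-1)\alpha)$ fixes $v$ for each vertex $\alpha$. We evaluate $\sum\ell_e$ on $\ma(r)^{-1}v$.

Orient each edge, and for each term choose $u$ with $\zeta_\chi(u)=b_{\alpha,\beta,\chi}$. By~\eqref{mellin} and automorphy, the term contributes
\begin{equation}
\label{geodesic}
\int_{F_\infty^\times}(u\otimes v)\bigl(\ma(r)g_{\alpha\beta}\ma(y)\bigr)\chi(y)\,d^\times y,
\end{equation}
where all matrices are placed in $G(F_\infty)$. The matrix $g_{\beta\alpha}^{-1}g_{\alpha\beta}\sigma$ is diagonal. Hence a substitution $y\mapsto\delta/y$, independent of $r$ and $v$, turns~\eqref{geodesic} into an integral of the same form with $g_{\beta\alpha}$, $\chi^*$, and a multiple $u'$ of $\sigma^{-1}u$. By~\eqref{mellin}, $\zeta_{\chi^*}(u')=b_{\beta,\alpha,\chi^*}$. Apply this substitution to the part $|y|\leq1$. Our total becomes a sum, over \emph{ordered} pairs $(\alpha,\beta)$ and over $\chi$, of integrals~\eqref{geodesic} restricted to regions $|y|\geq y_0$, with $y_0>0$ independent of $r$.

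Write $c=c_{\alpha\beta}$. We have $\ma(r)g_{\alpha\beta}\ma(ry)=r\,\mn(r\alpha)\sigma\,\ma(y)\mn(c/(ry))$, so such a restricted integral equals
\[
\omega_\infty(r)\chi(r)\int_{|y|\geq y_0/r}(u\otimes g_\alpha^{-1}v)\Bigl(\ma(y)\mn\Bigl(\frac c{ry}\Bigr)\Bigr)\chi(y)\,d^\times y.
\]
Here $x=c/(ry)$ stays bounded. A cusp form and its derivatives, evaluated at $\ma(y)\mn(x)$, decrease rapidly as $y\to0$ and as $y\to\infty$, uniformly for bounded $x$. We may therefore replace the integrand by its Taylor polynomial in $x$ of degree less than $n$, and then integrate over all $y$, with an error $O(r^{-n})$ in the integral.

Let $u_\bj$ be the derivative $\partial_x^j$, or $\partial_x^j\partial_{\bar x}^{j'}$, of $\mn(x)u$ at $x=0$. Then $W_{u_\bj}(\ma(y))=(2\pi i)^{|\bj|}y^\bj W_u(\ma(y))$. By analytic continuation,
\[
\zeta_\theta(u_\bj)=(2\pi i)^{|\bj|}Q(\chi,\theta)\,\zeta_\chi(u)\qquad\text{for }\theta=\chi y^{-\bj}.
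\]
Evaluating each Taylor term by~\eqref{mellin}, we obtain the asymptotic expansion
\[
0=\omega_\infty(r)^{-1}\sum_e\ell_e(\ma(r)^{-1}v)\sim\sum_{\alpha,\theta}\theta(r)\,A_{\alpha,\theta}\,\Lambda_\theta(g_\alpha^{-1}v).
\]
Each $\theta(r)$ is a complex power of $r$, and only finitely many terms have an exponent with real part above a given bound. A nonzero finite combination of the $r^{it}$, with $t$ real, cannot tend to zero along an arithmetic progression. So the coefficient of each power $r^s$ vanishes. As $v$ is arbitrary, $\sum A_{\alpha,\theta}\Lambda_\theta\circ g_\alpha^{-1}=0$, where the sum is over all $\alpha$ and all $\theta$ with a given restriction to $\R_{>0}$. Since $\Lambda_\theta\circ g_\alpha^{-1}\in\Per_{\{\alpha,\infty\}}$, Lemma~\ref{star} finishes the proof.
\end{proof}

These equations single out the cohomological representations and their critical values.

\begin{definition}
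\label{manintype}
We say that $\Pi$ is of \emph{Manin type}, of weight $w+2\geq2$, in the following two cases.
\begin{enumerate}
\item $F=\Q$, and $\Pi_\infty$ is the discrete series of weight $w+2$, twisted by some $|\det|^{it}$. We let $\chi_0$ be either of the characters $|y|^{-w/2-it}$ and $|y|^{-w/2-it}\sgn y$, and put $\bw=w$.
\item $F$ is imaginary quadratic, and $\Pi_\infty$ is induced from $\xi_1,\xi_2$ with $\xi_1/\xi_2=(y/\bar y)^{w+1}$. We define $\chi_0$ by $\xi_1\chi_0\|y\|^{1/2}=y\bar y^{-w}$, and put $\bw=(w,w)$.
\end{enumerate}
The characters $\chi_0y^\bj$ with $0\leq\bj\leq\bw$ are called \emph{critical}. Note that $\chi_0^*=\chi_0y^\bw$.
\end{definition}

\begin{lemma}
\label{critical}
If $b_{\alpha,\beta,\chi}\neq0$, then $\Pi$ is of Manin type and $\chi$ is critical.
\end{lemma}
\begin{proof}
Fix $\alpha$. Say that $\chi$ \emph{occurs} if $b_{\alpha,\beta,\chi}\neq0$ for some $\beta$, and that $\chi$ is \emph{flat} if $o(\chi y^{-n})=o(\chi)$ for all integers $n\geq0$. We first show that no flat character occurs.

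Suppose that a flat $\chi$ occurs. In the complex case, choose it so that no flat $\chi y^m\bar y^{m'}$ with $m\in\Z$ and $m'>0$ occurs. Take $\theta=\chi y^{-n}$ with $n$ large. If $\chi'=\chi y^m\bar y^{m'}$ contributes to~\eqref{A}, then $m'\geq0$ and $o(\chi')=o(\chi)$. For large $n'$ we have
\[
o(\chi')\leq o(\chi'y^{-n'})\leq o(\chi y^{m-n'})=o(\chi),
\]
so $\chi'$ is flat and $m'=0$. Thus in both the real and the complex case, $A_{\alpha,\theta}/Q(\chi,\theta)$ is the coefficient of $T^n$ in
\[
\sum_\beta\Bigl(\sum_{m\in\Z}b_{\alpha,\beta,\chi y^m}\,Q(\chi y^m,\chi)\,T^{-m}\Bigr)e^{2\pi ic_{\alpha\beta}T}.
\]
By Proposition~\ref{vertex}, this function is a Laurent polynomial. The $c_{\alpha\beta}$ are distinct and nonzero, so every inner sum vanishes. The terms with $m=0$ give a contradiction. In the complex case, the same argument applies with $y$ and $\bar y$ exchanged. There are now three cases.

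Suppose that $F_\infty=\C$, so $\Pi_\infty$ is induced from two characters $\xi_1,\xi_2$. By what we have proved, one of the $\xi_i\chi\|y\|^{1/2}$ has the form $y^n\bar y^{n'}$ with integers $n>0\geq n'$, and the other has this form with $n'>0\geq n$. After renumbering, they are $y^{j+1}\bar y^{j'-w'}$ and $y^{j-w}\bar y^{j'+1}$, with $0\leq j\leq w$ and $0\leq j'\leq w'$. Then $\xi_1/\xi_2=y^{w+1}\bar y^{-w'-1}$. This is nontrivial on the unit circle, so the unitary representation $\Pi_\infty$ is not in the complementary series. Hence $w=w'$, as required.

Suppose that $F_\infty=\R$ and $\Pi_\infty$ is a discrete series. Write $\chi=\chi_0|y|^j$ with $j\in\C$, for one of the two choices of $\chi_0$. Then $L(\frac12,\Pi_\infty\otimes\chi)=\Gamma_\C(j+1)$, so $j\in\Z_{\geq0}$ because $\chi$ is not flat. The character $\chi^*$ occurs at $\beta$, so also $w-j\geq0$.

Finally, suppose that $F_\infty=\R$ and $\Pi_\infty$ is irreducibly induced from $\xi_1,\xi_2$. As neither $\chi$ nor $\chi^*$ is flat, we have $\xi_i\chi|y|^{1/2}=y^n$ and $\xi_{i'}\chi^*|y|^{1/2}=y^{n'}$ for some $i,i'$ and integers $n,n'\geq1$. Multiply these equations. If $i\neq i'$, we get $|y|=y^{n+n'}$, which is false. If $i=i'$, we get $\xi_i/\xi_{3-i}=y^{n+n'-1}\sgn y$, which contradicts irreducibility.
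\end{proof}

Assume now that $\Pi$ is of Manin type, and fix a choice of $\chi_0$. Let $V$ be the span of the monomials $x^\bj$ with $0\leq\bj\leq\bw$. For $P\in V$ and $g=\stwomatr abcd\in G(F_\infty)$, put
\[
(P|g)(x)=\chi_0(\det g)(cx+d)^\bw P(gx).
\]
The left action $P\mapsto P|g^{-1}$ has central character $\omega_\infty$. Define $\Lambda[P]$ linearly by $\Lambda[x^\bj]=i^{|\bj|}\Lambda_{\chi_0y^\bj}$. The part of $\ell_{\{\alpha,\beta\}}$ belonging to $\chi_0$ is then $\Lambda[P_{\alpha\beta}]\circ g_{\alpha\beta}^{-1}$ for a unique $P_{\alpha\beta}\in V$. In the critical range, $L(\frac12,\Pi_\infty\otimes\chi_0y^\bj)$ is a constant times $\bj!\,(2\pi)^{-|\bj|}$. So by the binomial theorem, $i^{-|\bj|}A_{\alpha,\chi_0y^\bj}$ is the coefficient of $x^\bj$ in $\sum_\beta P_{\alpha\beta}(x-c_{\alpha\beta})$. Proposition~\ref{vertex} therefore gives
\begin{equation}
\label{kirchhoff}
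\sum_\beta P_{\alpha\beta}(x-c_{\alpha\beta})=0\qquad\text{for every }\alpha.
\end{equation}

To produce elements of $\ker\Sigma$, we recall the Eichler--Shimura--Harder construction~\cite{Harder,Hida}. Let $\fs$ be the real vector space of traceless symmetric, respectively Hermitian, $2\times2$ matrices. The space $\Hom_K(\fs\otimes_\R V,\Pi_\infty)$ is one-dimensional; let $\Omega$ span it. For $v\in\Pi_f$, the rule
\begin{equation}
\label{form}
(g,X,P)\longmapsto\bigl(\Omega(X\otimes P|g)\otimes v\bigr)(g),\qquad g\in G(F_\infty),\ X\in\fs,
\end{equation}
defines a $V^\vee$-valued $1$-form on hyperbolic $2$- or $3$-space. This form is closed and decreases rapidly at the cusps. Its cohomology class on a congruence subgroup fixing $v$ vanishes only if the form does. Put $X_0=\diag(1,-1)$.

\begin{proposition}
\label{symbols}
There is a constant $\kappa\neq0$ such that
\begin{equation}
\label{kappa}
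\zeta_{\chi_0y^\bj}\bigl(\Omega(X_0\otimes x^\bj)\bigr)=\kappa\,i^{|\bj|}\qquad(0\leq\bj\leq\bw).
\end{equation}
For $g\in G(F)$, the element $[g0,g\infty;P]:=\Lambda[P|g]\circ g^{-1}$ of $\Per$ depends only on $g0$, $g\infty$ and $P$, and changes sign when the two cusps are exchanged. For distinct $\alpha_1,\alpha_2,\alpha_3$, the \emph{triangle}
\begin{equation}
\label{triangle}
[\alpha_1,\alpha_2;P]+[\alpha_2,\alpha_3;P]+[\alpha_3,\alpha_1;P]
\end{equation}
lies in $\ker\Sigma$.
\end{proposition}
\begin{proof}
Call the left side of~\eqref{kappa} $\kappa_\bj i^{|\bj|}$, and let $D$ be the operator $x^\bj\mapsto\kappa_\bj x^\bj$ on $V$. Integrate~\eqref{form} along the geodesic $g\ma(y)$, $y>0$. The integrand is unchanged when $y$ is multiplied by an element of absolute value one, and $x^\bj|\ma(y)=\chi_0(y)y^\bj x^\bj$. So by~\eqref{mellin}, the integral from $g0$ to $g\infty$ is a fixed nonzero multiple of $\Lambda[D(P|g)](g^{-1}v)$. If $D$ were zero, all integrals between cusps would vanish. Then the class of~\eqref{form}, and hence the form, would vanish for every $v$, which is impossible.

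Since the form is closed, its integrals along the sides of an ideal triangle give an element of $\ker\Sigma$. Apply~\eqref{kirchhoff} to a triangle with vertices $\alpha,\beta,\beta'\in F$. It says that $\bigl(D(P|\mn(c))\bigr)|\mn(-c)$ is the same for $c=c_{\alpha\beta}$ and $c=c_{\alpha\beta'}$, for every $P\in V$. So the diagonal operator $D$ commutes with a nonzero translation. Applying this to $x^\bw$ shows that $D$ is scalar. This proves~\eqref{kappa}, and identifies $[\alpha,\beta;P]$ with a fixed multiple of the integral from $\alpha$ to $\beta$. The other assertions follow.
\end{proof}

\begin{theorem}
\label{periods}
Let $F$ be any number field. If $\Pi$ is not of Manin type, then $\Sigma$ is injective. If $\Pi$ is of Manin type, then $\ker\Sigma$ is the direct sum, over the choices of $\chi_0$, of the spaces of $V$-valued $1$-cycles on the complete graph with vertex set $\mathbf P^1(F)$. In particular, it is spanned by the triangles~\eqref{triangle}.
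\end{theorem}
\begin{proof}
Move a given element of $\ker\Sigma$ so that $\infty$ is not a vertex. This preserves the notion of a cycle, since $[\alpha,\beta;P]\circ g=[g^{-1}\alpha,g^{-1}\beta;P|g]$. The first assertion follows from Proposition~\ref{units} and Lemma~\ref{critical}. In the Manin case only critical characters occur, and the part of $\ell_{\{\alpha,\beta\}}$ belonging to $\chi_0$ is $[\beta,\alpha;P_{\alpha\beta}|g_{\alpha\beta}^{-1}]$. Applying $g_\alpha^{-1}$ to~\eqref{kirchhoff} gives $\sum_\beta P_{\alpha\beta}|g_{\alpha\beta}^{-1}=0$, which is the cycle condition at $\alpha$. Conversely, every cycle on a complete graph is a sum of triangles, and these lie in $\ker\Sigma$.
\end{proof}

\section{Relations between Eisenstein series}
\label{section4}

We can now prove our main result.

\begin{theorem}
\label{main}
Let $F$ be a number field and $\Pi$ a cuspidal automorphic representation of $GL(2,\A)$.
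\begin{enumerate}
\item If $\Pi$ is not of Manin type, then an expression $R$ is a relation for $\Pi$ if and only if every $R_e$ is.
\item If $\Pi$ is of Manin type, then every relation is a sum of relations each supported on one edge or on the three edges of a triangle. For every $\eta$, every $u^\vee\in\Pi_\infty^\vee$ and every triangle $\Delta$ as in~\eqref{triangle}, there is a linear relation supported on the edges of $\Delta$ whose symbol at $\eta$ is $u^\vee\otimes\Delta$.
\item A linear expression supported on one edge is a relation if and only if all its symbols vanish. This condition involves only $\Pi_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (3) follows from Proposition~\ref{criterion}, since $\Sigma$ is injective on $\Per_e$ and the constants in~\eqref{equivariance} depend only on $\Pi_\infty$.

We next reduce (1) and (2) to linear expressions. Choose $N$ with all $x_i\in N^{-1}M_2(\OO)$. On $\Sch_\rho$, the expression $R$ agrees with the linear expression $R^\rho$ obtained by replacing $T_{x_i}$ by $\rho(x_i)$. If $R$ is a relation, then so is each $R^\rho$, by Proposition~\ref{criterion}. Moreover $R=\sum_\rho R^\rho\circ\mathrm{pr}_\rho$, where the projection $\mathrm{pr}_\rho$ onto $\Sch_\rho$ is a linear combination of translations. Composing with $\mathrm{pr}_\rho$ preserves relations and edges. So we may assume that $R$ is linear, and then (1) follows from Proposition~\ref{criterion} and Theorem~\ref{periods}.

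For (2), write $\Delta=\sum_ib_i\Lambda_{\theta_i}\circ\gamma_i$ with $\gamma_i\in SL(2,F)$. Since $Z_\eta$ is surjective, there exist $\Psi_i$ with $\zeta_{\theta_i}\circ Z_\eta(\Psi_i)=b_iu^\vee$. The expression
\[
R'(\Phi)=\sum_i\Eis(\Psi_i\otimes\gamma_i\Phi,\ \eta/\theta_i,\ \eta/\theta_i^*)
\]
has symbol $u^\vee\otimes\Delta$ at $\eta$. If $F_\infty=\C$, then $\eta^2$ determines $\eta$, so $R'$ has no other nonzero symbol and is a relation. By Theorem~\ref{periods}, we can subtract finitely many such $R'$ from a given relation $R$ to make all its symbols zero. What remains is a relation on each edge separately.

If $F=\Q$, then $R'$ also has a symbol at $\eta\sgn$. Since $\Pi_\infty\cong\Pi_\infty\otimes\sgn$, there is an involution $J$ of $\Pi_\infty$ with $W_{Ju}(g)=\sgn(\det g)W_u(g)$. It commutes with $\sigma$, and satisfies $\zeta_{\chi\sgn}=\zeta_\chi\circ J$ and $JZ_{\eta\sgn}(\Psi)=Z_\eta(\Psi)J$. In particular $\epsilon_{\chi\sgn}=\epsilon_\chi$. So by~\eqref{equivariance}, the formula
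\[
\iota(\Lambda_\chi\circ\gamma)=\sgn(\det\gamma)\,\Lambda_{\chi\sgn}\circ\gamma
\]
defines an involution of $\Per$, which exchanges the triangles for the two choices of $\chi_0$. For every linear expression, $\sym_{\eta\sgn}=(J^\vee\otimes\iota)\sym_\eta$. Hence $R'$ is again a relation, and the subtraction works as before if we use one $\eta$ from each pair $\{\eta,\eta\sgn\}$.
\end{proof}

\section{Explicit three-term identities}
\label{section5}

For a column vector $\mathbf a=\binom ab$, put $P_{\mathbf a}=(a-bx)^\bw\in V$. These polynomials span $V$, and $P_{\gamma\mathbf a}|\gamma=P_{\mathbf a}$ for $\gamma\in SL(2,F_\infty)$. The matrix $\tau$ sends $\binom\lambda\mu$ to $\binom\mu\nu$ and $\binom ab$ to $\binom bc$. Consequently, if an expression $L_{\lambda,\mu,a,b}$ has symbol $u^\vee\otimes\Lambda[P_{\mathbf a}]$ for all $\mathbf a$, then $L_{\lambda,\mu,a,b}+L_{\mu,\nu,b,c}+L_{\nu,\lambda,c,a}$ has symbol
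\begin{equation}
\label{standard}
u^\vee\otimes\bigl([0,\infty;P_{\mathbf a}]+[\infty,-1;P_{\mathbf a}]+[-1,0;P_{\mathbf a}]\bigr).
\end{equation}
So it remains to compute some archimedean integrals.

\textbf{Real places:}
Take $\varphi_\ell(x)=(ix_1+x_2)^\ell e^{-\pi|x|^2}$ and $\chi=y^\ell|y|^p$. The function $h$ in~\eqref{unadelic} is
\[
h_{\ell,p}(x)=\pi^{-\ell-p/2}\,\Gamma(\ell+p/2)\,(-ix_1+x_2)^{-\ell}|x|^{-p}.
\]
Over $\Q$, the series~\eqref{unadelic} is therefore $\pi^{-\ell-p/2}$ times the complex conjugate of the usual lift of $E^*_{\ell,\lambda}(z,\bar p)$ to $SL(2,\R)$, and our pairing becomes the Petersson product. Conjugating the parameters has no effect on the statements below, so we suppress it.

\begin{lemma}
\label{real}
Let $\Pi_\infty$ be the untwisted discrete series of weight $k$ of $G(\R)$. Let $\ell,m\geq0$ with $\ell+m=k$, and put $\chi_1=y^\ell|y|^p$ and $s=(p+q)/2$. If $\eta$ is $|y|^{k/2+s}$ or $|y|^{k/2+s}\sgn y$, then
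\[
\zeta_{\eta/\chi_1}\circ Z_\eta(\varphi_\ell\otimes\varphi_m)=i^\ell\,u_k^\vee,
\]
where $u_k^\vee\neq0$ depends only on $k$.
\end{lemma}
\begin{proof}
This is essentially the integral in~\cite[Proposition~2.2]{KMR}. The left side kills vectors of weight different from $k$. The Whittaker function $W$ of weight $k$ is supported on positive determinants, where it is the lift of $e^{2\pi iz}$. Assume that $\Real q\gg\Real p\gg0$. Before division by the $L$-factors, our value is the integral of $(\varphi_\ell\otimes\varphi_m)(x)\eta(\det x)W(\ma(y)x)(\eta/\chi_1)(y)$ over $x$ and $y$. Substitute $g=\ma(y)x$, and integrate over $y$ and over the center. This replaces $\varphi_\ell\otimes\varphi_m$ by $h_{\ell,p}\otimes h_{m,q}$, and leaves a constant times
\[
\pi^{-k-s}\,\Gamma(\ell+\tfrac p2)\Gamma(m+\tfrac q2)\int_{\Imag z>0}e^{2\pi iz}\,\bar z^{-\ell}|z|^{-p}(\Imag z)^{k+s}\,d_{\mathcal H}z,
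\]
where $d_{\mathcal H}z$ is the hyperbolic measure. Put $z=r(x+i)$ and $t=m+(q-p)/2$. After integration over $r$, the last integral is
\[
i^\ell(2\pi)^{-t}\Gamma(t)\int_\R(1+ix)^{-\ell-p/2}(1-ix)^{-m-q/2}\,dx.
\]
By Cauchy's beta integral, the integral over $\R$ is $\pi2^{2-k-s}\Gamma(k+s-1)$ divided by $\Gamma(\ell+\frac p2)\Gamma(m+\frac q2)$. The total is thus a constant times $i^\ell\,\Gamma_\C(k+s-1)\Gamma_\C(t)$, and these two gamma factors are $L(-\frac12,\Pi_\infty\otimes\eta)$ and $L(\frac12,\Pi_\infty\otimes\eta/\chi_1)$.
\end{proof}

\begin{theorem}
\label{overQ}
Let $k\geq2$, and consider a finite sum
\[
R_{\lambda,\mu}=\sum_ic_i\,E^*_{\ell_i,\lambda_i}(z,p_i)\,E^*_{m_i,\mu_i}(z,q_i),
\qquad\binom{\lambda_i}{\mu_i}=\gamma_i\binom\lambda\mu,
\]
where $\gamma_i\in GL(2,\Z)$, $c_i,p_i,q_i\in\C$, and $\ell_i,m_i\geq0$ with $\ell_i+m_i=k$. The following are equivalent:
\begin{enumerate}
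\item For all $\lambda,\mu\in\Q^2$, the sum is orthogonal to all holomorphic cusp forms of weight $k$ on congruence subgroups.
\item There is one such cusp form $f\neq0$ that is orthogonal to $R_{\lambda,\mu}$ for all $\lambda,\mu\in\Q^2$.
\item $R$ is a linear combination of sums obtained, by substitutions from $GL(2,\Z)$, from~\eqref{threeterm} with $d\in\{0,1\}$ and $a,b,s\in\C$, and from
\begin{equation}
\label{leibniz}
E^*_{\ell,\lambda}(z,p)E^*_{m,\mu}(z,q)+E^*_{\ell+2,\lambda}(z,p-2)E^*_{m-2,\mu}(z,q+2),
\end{equation}
with $\ell\geq0$, $m\geq2$, $\ell+m=k$ and $p,q\in\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Pi$ be generated by a holomorphic form of weight $k$. The two terms of~\eqref{leibniz} have the same $\chi_1,\chi_2$, so its symbols vanish by Lemma~\ref{real}. For the $j$th term of~\eqref{Ld} and $\eta=|y|^{k/2+s}\sgn^\epsilon$, we have
\[
\ell=w-j+1+d,\qquad\eta/\chi_1=\chi_0y^j,\qquad\chi_0=|y|^{-w/2}\sgn^{\epsilon+w+1+d}.
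\]
Since $i^{-j}\Lambda_{\chi_0y^j}=\Lambda[(-x)^j]$, the symbol of $L^d_{\lambda,\mu,a,b}$ is a nonzero multiple, independent of $\mathbf a$, of $u_k^\vee\otimes\Lambda[P_{\mathbf a}]$. So the symbols of~\eqref{threeterm} have the form~\eqref{standard}. Thus (3) implies (1), which implies (2).

Assume (2). Replacing $\Phi(M)$ by $\Phi(nM)$, for a positive integer $n$, preserves $\Sch_0$ and multiplies the $i$th term by $n^{k+p_i+q_i}$. We may therefore assume that $p_i+q_i=2s$ is constant. By dilation, $f$ is then orthogonal to $R(\Phi)$ for all $\Phi\in\Sch$. Translating $\Phi$ on the right shows that the same holds for each $f|_kg$ with $g\in GL(2,\Q)^+$. Lift $f$ to an adelic cusp form of principal level that is zero on all connected components but one. Each of its $G(\A_f)$-translates restricts on $SL(2,\R)$ to zero or to some $f|_kg$. So $R$ is a relation for any irreducible $\Pi$ in the representation that this form generates.

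Put $\eta=|y|^{k/2+s}$. By Lemma~\ref{real}, Proposition~\ref{criterion} and Theorem~\ref{periods}, $\sym_\eta(R)$ is $u_k^\vee$ tensored with a sum of two cycles, one for each $\chi_0$. They are supported on the Farey tessellation, which is simply connected, so they are sums of $SL(2,\Z)$-translates of the triangles in~\eqref{standard}. The two values of $d$ give the two choices of $\chi_0$. After subtracting translates of~\eqref{threeterm}, we may thus assume that $\sym_\eta(R)=0$. Using commutativity and $E^*_{\ell,-\lambda}=(-1)^\ell E^*_{\ell,\lambda}$, write all terms on a given edge with the same $\gamma_i$. Using~\eqref{leibniz}, arrange that $\ell_i\in\{0,1\}$. Distinct terms now have linearly independent symbols, so their coefficients vanish.
\end{proof}

\begin{remark}
Up to a constant, \eqref{leibniz} is the Maass raising operator applied to $E^*_{\ell,\lambda}(z,p)E^*_{m-2,\mu}(z,q+2)$. The proof shows that the identities with $d=1$ do not follow from~\eqref{leibniz} and those with $d=0$, since they belong to the other $\chi_0$.
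\end{remark}

\begin{corollary}
Let $F\neq\Q$ be totally real, and let $E_{\ell,\lambda}$ be the Hilbert Eisenstein series of parallel weight $\ell$ at $s=0$, normalized as in~\eqref{unadelic}. Suppose that, whenever $\lambda+\mu+\nu=0$, the sum
\[
\sum_{\ell=1}^{k-1}\bigl(a_\ell E_{\ell,\lambda}E_{k-\ell,\mu}+b_\ell E_{\ell,\mu}E_{k-\ell,\nu}+c_\ell E_{\ell,\nu}E_{k-\ell,\lambda}\bigr)
\]
is orthogonal to all holomorphic cusp forms of parallel weight $k$. Then all the constants $a_\ell,b_\ell,c_\ell$ are zero.
\end{corollary}
\begin{proof}
Take any $\Pi$ of parallel weight $k$, and $\eta=\|y\|^{k/2}$. The terms differ in their edge or in $\chi_1$, and their symbols are nonzero by Lemma~\ref{real} at each real place. Now apply parts (1) and (3) of Theorem~\ref{main}.
\end{proof}

\textbf{Complex places:}
Let $F$ be imaginary quadratic. For $g\in SL(2,\C)$, $\lambda\in F^2$ and $\ell\geq1$, we now write
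\[
E^*_{\ell,\lambda}(g,s)=\Gamma(s)\sum_{0\neq x\in\lambda+\OO^2}(xg)_1^\ell\,|xg|^{-2s},
\]
where $(xg)_1$ is the first coordinate. Up to a constant times $(2\pi)^{-s}$, this is~\eqref{unadelic} for $\varphi_\infty=x_1^\ell e^{-2\pi|x|^2}$ and $\chi=y^{-\ell}\|y\|^s$. It is entire in $s$. Define
\begin{equation}
\label{Lbianchi}
\begin{split}
L_{\lambda,\mu,a,b}=\sum_{j,j'=0}^w&(-1)^j\binom wj\binom w{j'}a^{w-j}b^j\,\bar a^{w-j'}\bar b^{j'}\\
&\times E^*_{w+1+j-j',\lambda}(g,s+w-j')\,E^*_{w+1-j+j',\mu}(g,s+j').
\end{split}
\end{equation}
For $w=0$ this is simply $E^*_{1,\lambda}(g,s)E^*_{1,\mu}(g,s)$.

\begin{theorem}
\label{bianchi}
Let $F$ be imaginary quadratic, let $\Pi$ be of Manin type of weight $w+2$, and let $s\in\C$. If $\lambda+\mu+\nu\in\OO^2$ and $a+b+c=0$, then
\[
L_{\lambda,\mu,a,b}+L_{\mu,\nu,b,c}+L_{\nu,\lambda,c,a}
\]
is orthogonal to $\Pi$. The single term $L_{\lambda,\mu,a,b}$ is not a relation for $\Pi$ unless $a=b=0$.
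\end{theorem}
\begin{proof}
Put $n=2w+2$ and $\eta=\chi_0y^{-w-1}\|y\|^{s+w}$. Let $\mathbf m=\binom{m_1}{m_2}$ be the first column of $M\in M_2(\C)$. For $X\in\fs$, set
\[
\Psi(X\otimes P_{\mathbf a})(M)=\det(X\mathbf m,\mathbf m)\,(bm_1-am_2)^w(\bar am_1+\bar bm_2)^w\,e^{-2\pi|M|^2}.
\]
This has bidegree $(w,w)$ in $\mathbf a$, so it defines a linear map on $\fs\otimes_\R V$. The map is built from determinants and the Hermitian product, so it is $SU(2)$-equivariant. The center acts by $\omega_\infty$ on both $V$ and $\Pi_\infty$, so the uniqueness of $\Omega$ gives
\[
Z_\eta(\Psi(\,\cdot\,))u=u^\vee(u)\,\Omega(\,\cdot\,)\qquad\text{for some }u^\vee\in\Pi_\infty^\vee.
\]

Write $P_{\mathbf a}=\sum p_\bj x^\bj$ and $\theta_\bj=\chi_0y^\bj$. We have $\det(X_0\mathbf m,\mathbf m)=2m_1m_2$, and
\[
\eta/\theta_\bj=y^{-(w+1+j-j')}\|y\|^{s+w-j'},\qquad
\eta/\theta_\bj^*=y^{-(w+1-j+j')}\|y\|^{s+j'}.
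\]
Comparing monomials in $a,b,\bar a,\bar b$, we see that~\eqref{Lbianchi} is a nonzero multiple, independent of $\mathbf a$, of
\[
\sum_\bj p_\bj\,\Eis\bigl(\Psi(X_0\otimes x^\bj)\otimes\Phi_{\lambda,\mu},\ \eta/\theta_\bj,\ \eta/\theta_\bj^*\bigr).
\]
By~\eqref{kappa}, the symbol of this sum is $\kappa\,u^\vee\otimes\Lambda[P_{\mathbf a}]$. The first assertion now follows from~\eqref{standard} and Proposition~\ref{criterion}.

For the second, we must show that $u^\vee\neq0$. By irreducibility, the image of $\Psi$ consists of all forms of degree $n$ in $\mathbf m$ times the Gaussian, so it contains $\Psi_0=m_2^ne^{-2\pi|M|^2}$. In the induced model of $\Pi_\infty$, take the vector $u$ with $u(k)=\bar k_{21}^{\,n}$ for $k\in SU(2)$. We have
\[
\xi_1\eta\|y\|^{-1/2}=\|y\|^{s-1},\qquad\xi_2\eta\|y\|^{-1/2}=y^{-n}\|y\|^{s+w}.
\]
By the Iwasawa decomposition, $\int\Psi_0(x)\eta(\det x)u(x)\,dx$ splits into Tate integrals for these two characters, and equals a positive constant times
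\[
\Gamma_\C(s-1)\,\Gamma_\C(s+w)\int_{SU(2)}|k_{21}|^{2n}\,dk.
\]
The product of the gamma factors is $L(-\frac12,\Pi_\infty\otimes\eta)$. Hence $Z_\eta(\Psi_0)u\neq0$ for every $s$.
\end{proof}

We end with two questions that our method leaves open. Theorem~\ref{main} concerns identities that hold for all $\lambda,\mu$, and its proof uses torsion points of arbitrarily large order. At a fixed level there are further relations, for reasons of dimension, and it would be useful to know how large a level is needed to test a given expression. We have also assumed that $ad-bc\neq0$ in~\eqref{shape}. Identities in a single torsion point, such as those obtained by setting $\mu=0$ in~\eqref{threeterm}, are therefore not classified here, and one may ask whether all of them arise by specialization.

\end{document}
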